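# Computing generating sets of lattice ideals: the optimal dependence on the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that computes the reduced Gröbner basis and a minimal generating set of a lattice ideal of rank $r$ in time $N^{O(r)}$, where $N$ is the combined size of the input and the Gröbner basis. We prove that this exponent is optimal. Under the Exponential Time Hypothesis, for every large fixed $r$, finding any generating set requires time $N^{\Omega(r)}$. We also list a minimal generating set with polynomial delay in every fixed rank, and show that the degree of this polynomial must be exponential in $r$ when the bound is uniform in $r$. The Saturation and Project-and-Lift algorithms, by contrast, need exponential time on lattices of rank three with three generators.

## 1 Introduction

This article concerns the time needed to find generators of the lattice ideal
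$$I(L)=\langle x^{u^+}-x^{u^-}:u\in L\rangle$$
from a basis of a lattice $L\subseteq\mathbb Z^n$ of rank $r\ge1$. Except in Section 4, we assume $L\cap\mathbb N^n=\{0\}$. Generating sets are the Markov bases of algebraic statistics, and Gröbner bases are test sets for integer programs.

Hemmecke and Malkin [9] introduced the Project-and-Lift algorithm for this problem and proved that it terminates and is correct. In their experiments it was much faster than the Saturation algorithm of Hoşten and Sturmfels. They gave no bound on its running time.

For fixed $n$, De Loera et al. [4] compute in polynomial time a short rational function that encodes the reduced Gröbner basis of a toric ideal. They use the projection theorem of Barvinok and Woods [1] and do not make the degree of the polynomial explicit. For unrestricted input, Cifuentes and Onn [3] show that computing a Gröbner basis is NP-hard. Their result does not take the size of the output into account.

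We determine how the exponent of the running time grows with the rank. Let $\phi$ be the binary length of the input, which consists of a lattice basis and a term order. Let $\gamma$ be the number of elements of the reduced Gröbner basis, and let $\mu\le\gamma$ be the least cardinality of a generating set.

**Theorem 1.**

(a) The reduced Gröbner basis and a generating set of cardinality $\mu$ can be computed in time
$$r^{O(r)}(n\gamma)^{r+2}\phi^{O(1)}\le(\phi+\gamma)^{O(r)}.$$

(b) A generating set of cardinality $\mu$ can be listed with delay $\phi^{2^{O(r\log r)}}$.

The Exponential Time Hypothesis (ETH) asserts that, for some $\varepsilon>0$, 3-SAT in $\nu$ variables cannot be decided in time $O(2^{\varepsilon\nu})$.

**Theorem 2.** Assume ETH. There is a $\delta>0$ for which the following hold, even for toric ideals and even if any generating set is accepted as output.

(a) For every sufficiently large $r$, no algorithm computes a generating set for all inputs of rank at most $r$ in time $O((\phi+\gamma)^{\delta r})$. The implied constant may depend on $r$, and the input may be written in unary.

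(b) For no constant $C$ is there an algorithm that computes a generating set for all inputs in time $O(\phi^{C2^{\delta r}}\gamma^{C})$.

Since $\mu\le\gamma$, both statements also hold with $\mu$ in place of $\gamma$. In particular, no running time of the form $f(r)(\phi+\mu)^{O(1)}$ is possible, although integer programming in $r$ variables takes time $f(r)\phi^{O(1)}$.

Parts (a) match, so the optimal exponent of $\phi+\gamma$ is $\Theta(r)$. Parts (b) match up to the factor $\log r$. We do not settle whether a generating set can be found in time $(\phi+\mu)^{O(r)}$. All bounds are worst-case bounds, and we make no claim about speed in practice.

In Section 2, we fix notation and show that Gröbner bases can be exponentially larger than generating sets in rank three. In Section 3, we prove Theorem 1 using known tools from integer programming. Section 4 treats lattices with non-negative vectors. Section 5 contains our main construction and the proof of Theorem 2.

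## 2 Generating sets and Gröbner bases

We use the geometric language of [9]. The *fiber* of $x\in\mathbb N^n$ is $(x+L)\cap\mathbb N^n$. A set $S\subseteq L$ is a *generating set* if every fiber is connected by steps in $\pm S$. Linear programming gives a strictly positive integer vector orthogonal to $L$. It defines a *degree* that is constant on fibers, so fibers are finite.

A term order is given by an integer matrix $C$ of rank $n$: we have $x\succ y$ if the first non-zero entry of $C(x-y)$ is positive. The least point in the fiber of $x$ is $\operatorname{NF}(x)$, and $x$ is *standard* if $x=\operatorname{NF}(x)$.

The non-standard points form an upward closed subset of $\mathbb N^n$. We call its minimal elements *leading points*. A leading point $x$ and $\operatorname{NF}(x)$ have disjoint supports, since otherwise we could subtract a unit vector from both. The *reduced Gröbner basis* is
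$$G=\{x-\operatorname{NF}(x):x\text{ leading}\}.$$
More generally, a *Gröbner basis* is a set of lattice vectors $u\succ0$ such that each non-standard $x$ satisfies $x\ge u^+$ for one of them.

Let $B$ be the basis matrix, so that $L=B\mathbb Z^r$, and let $\Delta$ be its largest absolute entry. The following bound is standard.

**Lemma 3.** Every $g\in G$ satisfies $\|g\|_\infty\le R:=r\cdot r!\,\Delta^r$.

**Proof.** Suppose that $g=v+v'$ with non-zero $v,v'\in L$ in a common orthant. Then $v^+$ and $v'^+$ lie strictly below $g^+$, so they are standard. Hence $v,v'\prec0$, which contradicts $g\succ0$.

Now intersect $\mathbb RL$ with an orthant containing $g$. By Cramer's rule, the extreme rays of this cone are spanned by lattice vectors whose entries are $r\times r$ minors of $B$. Write $g$ as a non-negative combination of at most $r$ of them. By the first paragraph, no coefficient exceeds $1$. ∎

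By combining the rows of $C$ with rapidly decreasing weights, we obtain an integer vector $c$ of polynomial length that represents $\succ$ on any given box. We choose the box to contain $[-R,R]^n$ and all fibers that meet $[0,R]^n$.

Join two points of a fiber if their supports meet, and call the resulting components *clusters*. Put
$$\mathcal M=\{\min K-\min F:\ F\text{ a fiber},\ K\text{ a cluster of }F,\ \min F\notin K\}.$$
The description of minimal generating sets by clusters is well known [2, 17]. We include the short proof.

**Lemma 4.** The set $\mathcal M$ is a generating set of cardinality $\mu$, and $\mathcal M\subseteq G$.

**Proof.** Two points of a fiber whose supports meet are translates of two points in a fiber of lower degree. By induction on the degree, each cluster is therefore connected by $\mathcal M$. Each cluster is also joined to $\min F$, so $\mathcal M$ is a generating set.

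A step $u$ between different clusters has the ends $u^+$ and $u^-$, so it determines its fiber. Every generating set thus needs $j-1$ separate vectors for each fiber with $j$ clusters. Hence $|\mathcal M|=\mu$.

Finally, let $x=\min K\ne\min F$ and $x_i>0$. Then $x-e_i$ is standard, since otherwise $K$ would contain a smaller point. So $x$ is leading. ∎

An arrangement of $h$ hyperplanes in $\mathbb RL$ has at most $(h+1)^r$ open cells. Inserting the hyperplanes one at a time lists the cells with $O(h(h+1)^r)$ linear programs. Let $\mathcal P$ consist of the sets $\{i:v_i>1/2\}$, where $v$ runs through the cells of the arrangement $v_i=1/2$, $1\le i\le n$. Then $|\mathcal P|\le(n+1)^r$, and $\mathcal P$ contains $\operatorname{supp}(v^+)$ for every $v\in L$.

**Lemma 5.** A non-zero $u\in L$ lies in $\mathcal M$ if and only if there is a $P\in\mathcal P$ such that $u\ge0$ on $P$, $u\le0$ off $P$, and the fiber of $u^+$ has no point $x$ of any of the following kinds:

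1. $\sum_{i\in P}x_i\ge1$ and $\sum_{i\notin P}x_i\ge1$;
2. $x\prec u^-$;
3. $\operatorname{supp}(x)\subseteq P$ and $x\prec u^+$.

**Proof.** Let $u=\min K-\min F\in\mathcal M$, and let $P$ be the union of the supports of the points of $K$. Then $P$ is the positive support of $\sum_{x\in K}(x-u^-)\in L$, so $P\in\mathcal P$. Every point of $F$ whose support meets $P$ lies in $K$. The conditions follow.

Conversely, if there is no point of kind 1, then the cluster of $u^+$ is supported in $P$ and so does not contain $u^-$. The other two conditions make $u^-$ least in its fiber and $u^+$ least in its cluster. ∎

The Saturation and Project-and-Lift algorithms both return a Gröbner basis for some term order [9, Sections 2 and 3]. The next proposition shows that they can take time exponential in $\phi+\mu$, whatever choices they make. Other comparisons between the sizes of toric bases are given in [18].

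**Proposition 6.** For each $N\ge1$ there is a lattice of rank three in $\mathbb Z^{10}$ that has a generating set of three vectors with entries of absolute value at most $N$, while each of its Gröbner bases has at least $N+1$ elements.

**Proof.** Let $h,h',s$ be the exponent vectors of
$$ab-cd,\qquad a'b'-c'd',\qquad y(ac)^N-y'(a'c')^N,$$
and let $L$ be their span. Let $g=js+\lambda h+\lambda'h'$ with $j\ge0$. Starting from $g^+$, subtract $\lambda h$, then $js$, then $\lambda'h'$. Both intermediate points are non-negative, because $s\ge0$ on the unprimed coordinates and $s\le0$ on the primed ones. By convexity, each of the three segments can be traversed in single steps. So $\{h,h',s\}$ is a generating set.

By symmetry, we may assume $h,h'\succ0$. For $0\le t\le N$, put $g_t=s-th+th'$. Then $g_t^+$ is the exponent vector of $ya^{N-t}c^{N+t}d^tb'^t$.

If $g_t\succ0$, a Gröbner basis contains some $u=js-\lambda h+\lambda'h'\succ0$ with $u\le g_t^+$. The coordinates $y,y'$ give $j\in\{0,1\}$. If $j=0$, the coordinates $a',c',b$ give $\lambda'=0$ and $\lambda\ge0$, which contradicts $u\succ0$. So $j=1$, and the coordinates $a,c$ give $\lambda=t$.

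If $g_t\prec0$, the symmetric argument gives an element $-(s-\lambda h+th')$. Different values of $t$ thus give different elements. ∎

## 3 Computing a generating set

An integer linear program of binary length $\ell$ in $d$ variables can be solved in time $d^{O(d)}\ell^{O(1)}$ [11]. In particular, a normal form costs $r^{O(r)}$ times a polynomial. Luo's recent algorithm [13] would replace each factor $r^{O(r)}$ below by $2^{O(r)}$, but we do not need it.

### 3.1 The "Cell Search" algorithm

Instead of completing a set by critical pairs, we search directly for a lattice vector that the current set cannot reduce. Only elements of the final basis are ever added.

**Algorithm 7** (Cell Search).

*Input:* a basis of $L$ and a term order.

*Output:* the reduced Gröbner basis $G$ and the set $\mathcal M$.

1. Set $G_0:=\emptyset$.
2. While some $u\in L$ has $\|u\|_\infty\le R$, $cu\ge1$, and $g^+\not\le u^+$ for all $g\in G_0$: find a leading point $x\le u^+$ and add $x-\operatorname{NF}(x)$ to $G_0$.
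3. Return $G_0$ and the set of its elements that pass the test of Lemma 5.

**Lemma 8.** Algorithm 7 is correct and runs in the time stated in Theorem 1(a).

**Proof.** In Step 2, the point $u^+$ is non-standard and lies above no leading point found so far. So each round adds a new element of $G$. As long as $G_0\ne G$, any element of $G\setminus G_0$ is an admissible $u$, by Lemma 3. The loop therefore ends after $\gamma$ rounds with $G_0=G$. Step 3 returns $\mathcal M$ by Lemmas 4 and 5.

To find $u$, consider the at most $n\gamma$ hyperplanes $u_i=g_i-1/2$, where $g\in G_0$ and $g_i>0$. They contain no lattice point, and each condition $g^+\le u^+$ has the same truth value at all lattice points of a cell. It suffices to solve one integer program in $r$ variables for each cell on which all these conditions fail. A cell is described by at most $2n$ inequalities.

To find $x$, lower the coordinates of $u^+$ in turn, each as far as possible while the point stays non-standard. Binary search does this with polynomially many normal forms. Step 3 needs at most $3\gamma(n+1)^r$ integer programs. Adding up these costs gives the bound. ∎

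Hemmecke and Malkin report that finding a generating set usually costs much more than converting it into a Gröbner basis. Together with Theorem 2(a), the next proposition proves a worst-case version of this observation.

**Proposition 9.** Given a generating set $S$, one can compute $G$ in time $r^{O(r)}$ times a polynomial in $\phi$, $\gamma$ and the length of $S$.

**Proof.** A leading point $x$ with $x_i>0$ is the least point of its fiber with positive $i$th coordinate. So polynomially many integer programs find all leading points in a given fiber. Inspect in this way the fibers of $s^+$ for $s\in S$, and the fibers of $\max(g^+,h^+)$ for all elements $g,h\in G$ found so far. Let $G_0\subseteq G$ be the final result. At most $|S|+\gamma^2$ fibers are inspected.

Suppose that $g\in G\setminus G_0$, with $g^+$ of least degree. Its fiber $F$ was not inspected, and $G_0$ reduces every point of lower degree to its normal form.

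Every $S$-step in $F$ is a translate of a step of lower degree, so $G_0$ connects $F$. Every pair of distinct $G_0$-reductions of a point of $F$ is also a translate from lower degree, so reduction is locally confluent on $F$. By Newman's lemma, $F$ has only one irreducible point. But both $g^+$ and $g^-$ are irreducible, a contradiction. ∎

### 3.2 The "Cluster" algorithm

By Proposition 6, an algorithm that is polynomial in $\phi+\mu$ must avoid Gröbner bases. We apply Lemma 5 directly. The next lemma is the method of Kannan [12] and of Eisenbrand and Shmonin [5]. We repeat their argument in order to record the exponent.

**Lemma 10.** Let $D\in\mathbb Z^{p\times d}$ have binary length at most $\ell$, where $\ell\ge p+2$. Suppose that $Dz\le0$ has no non-zero real solution. In time $\ell^{2^{O(d\log d)}}$ one can list systems of linear inequalities in $\beta\in\mathbb Z^p$ and $2^{O(d\log d)}$ further integer unknowns, with the following property: $Dz\le\beta$ has no integer solution if and only if one of the systems is solvable for this $\beta$.

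**Proof.** For $d=0$, take the inequalities $\beta_i\le-1$. Let $d\ge1$. By Farkas' lemma, the polytope $Q=\{z:Dz\le\beta\}$ is empty exactly when $y\beta\le-1$ for a primitive integer extreme ray $y$ of $\{y\ge0:yD=0\}$. We list these at most $(p+1)^{d+1}$ inequalities.

Suppose that $Q$ is non-empty but has no integer point. By the flatness theorem (see [5, Section 2]), $Q$ has width at most $\omega$ in some non-zero integer direction, where $\omega=O(d^2)$ is an integer.

For invertible $d\times d$ row submatrices $D_I,D_{I'}$, let $K$ be the cone of row vectors $a$ with $aD_I^{-1}\ge0\ge aD_{I'}^{-1}$. For $a\in K$ and $z\in Q$,
$$aD_{I'}^{-1}\beta_{I'}\le az\le aD_I^{-1}\beta_I. \tag{1}$$
By linear programming duality, both bounds are attained for the flat direction and a suitable pair $I,I'$. The difference of the bounds is linear in $a$ and non-negative on $K$. So it is at most $\omega$ at some vertex of the convex hull of $K\cap\mathbb Z^d\setminus\{0\}$.

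We find these vertices as in [8]. The set $K\cap\mathbb Z^d\setminus\{0\}$ is cut out of $\mathbb Z^d$ by $2d+1$ integer inequalities, whose slacks at a vertex have polynomial length. Divide the range of each slack into $\{0\}$ and the intervals $[2^j,2^{j+1})$. A vertex $a$ is the only integer point of its box, since a second point $a'$ would make $2a-a'$ feasible. One integer point from each box, divided by its greatest common divisor, gives $\ell^{O(d)}$ triples $(I,I',a)$ in all.

For each triple, make $az$ the first coordinate by a unimodular substitution, and write the new matrix as $(D_1\mid D')$. Introduce an integer unknown $\zeta$ with
$$\zeta\le aD_{I'}^{-1}\beta_{I'},\qquad aD_I^{-1}\beta_I\le\zeta+\omega+1.$$
For each $j=0,\dots,\omega+1$, add a system from the list for $D'$, with new unknowns and right-hand side $\beta-(\zeta+j)D_1$. We list all such combinations.

By (1), a solvable combination excludes all integer points of $Q$. By the choice of the triples, some combination is solvable whenever $Q$ is non-empty and has no integer point.

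The matrix $D'$ has length $\ell^{O(1)}$. So the time is at most $\ell^{e_d}$, where $e_d\le O(d)+O(\omega)e_{d-1}$. The number of unknowns obeys a recurrence of the same form. ∎

**Algorithm 11** (Cluster).

*Input:* a basis of $L$ and a term order.

*Output:* the elements of $\mathcal M$ in increasing order.

1. For each $P\in\mathcal P$, let $u=Bt$ be an unknown lattice vector with $cu\ge1$, with $0\le u_i\le R$ on $P$, and with $-R\le u_i\le0$ off $P$.
2. Write the points of the fiber as $x=u^++Bz\ge0$. Apply Lemma 10 to each of the three kinds of points in Lemma 5, using $c$ to express $\prec$.
3. Combine the conditions of Step 1 with one system from each of the three lists, in all possible ways.
4. Repeatedly minimize $cu$ over all combined systems, subject to $cu$ exceeding its previous value, and output the minimizer. Stop when all systems are infeasible.

**Lemma 12.** Algorithm 11 is correct and has the delay stated in Theorem 1(b).

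**Proof.** For fixed $P$, the vectors $u^+$ and $u^-$ are linear in $t$. Each system in Step 2 therefore has a fixed matrix with $r$ columns and a right-hand side that is affine in $t$. Lemma 10 applies because $Bz\ge0$ forces $z=0$.

By Lemmas 3, 4 and 5, the vectors $u$ that occur in solutions of the combined systems are exactly the elements of $\mathcal M$. The function $cu$ is injective on them. Each output requires $\phi^{2^{O(r\log r)}}$ integer programs in $2^{O(r\log r)}$ variables. ∎

This completes the proof of Theorem 1.

## 4 What if $L$ has non-negative vectors?

We use the ideas of [9, Section 4]. Find $v\in L\cap\mathbb N^n$ with maximal support $\sigma$, and let $L^\sigma$ be the projection of $L$ that deletes the coordinates in $\sigma$.

By adding large multiples of $v$, we can lift non-negative vectors of $L^\sigma$ to non-negative vectors of $L$. In the same way, we can lift two points of a fiber of $L^\sigma$ to two points of a fiber of $L$. So $L^\sigma$ has no non-zero non-negative vector, and every generating set of $L$ projects to a generating set of $L^\sigma$.

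Conversely, take lifts of a generating set of $L^\sigma$, a basis of the kernel of $L\to L^\sigma$, and $v$. To connect two points of a fiber, add $v$ many times, follow a lifted path, correct by kernel vectors, and subtract $v$ again. Theorem 1(b) therefore lists, for any lattice and with the same delay, a generating set of at most $\mu+r+1$ vectors.

## 5 Lower bounds

We construct lattices of small rank that need an exceptional generator exactly when a hard combinatorial problem has a solution. The main task is to keep the whole Gröbner basis small when there is no solution. In this section, intervals consist of integers and logarithms have base $2$.

### 5.1 A selection problem

An *instance* consists of the following data.

- A power of two $k$, an integer $T\ge1$, and non-empty sets $E_1,\dots,E_{2k}\subseteq[0,T]$. Each set is either listed or declared to be all of $[0,T]$. The indices $i\le k$ are *left* and the others are *right*.
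- A box $Y$, which is a product of intervals $[0,N]$ with $N\ge1$, and integer affine maps $\xi,\zeta:Y\to[0,T]$.
- A list of $J$ *rules*. Each consists of a left index $i$, a right index $j$, and a system of integer linear inequalities on $Y$.

A rule *rejects* $t\in\prod E_i$ if some $\eta\in Y$ satisfies its system and has $\xi(\eta)=t_i$ and $\zeta(\eta)=t_j$. A *solution* is a tuple $t$ that no rule rejects.

We first merge all rules into one box. This is the usual encoding of a disjunction by binary variables; compare [16]. By repeating rules, assume that $J$ is a power of two. Identify left indices, right indices and rules with bit strings, and put
$$W=\{0,1\}^{\log k}\times\{0,1\}^{\log k}\times\{0,1\}^{\log J}\times Y=:\prod_{l=1}^s[0,N_l].$$
Write $w=(\alpha,\beta,\rho,\eta)$, where $\alpha$ is a left index, $\beta$ is a right index and $\rho$ is a rule. The Hamming distance to a fixed bit string is an affine function. For a left index $i$, put
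$$\lambda_i(w)=T+\xi(\eta)-2T\operatorname{dist}(\alpha,i),\qquad
\bar\lambda_i(w)=2T-\xi(\eta)-2T\operatorname{dist}(\alpha,i).$$
For a right index, use $\zeta,\beta$ in place of $\xi,\alpha$.

To the system of a rule $\rho_0$ with indices $i,j$, add the inequality $\operatorname{dist}(\alpha,i)+\operatorname{dist}(\beta,j)\le0$. For each inequality $\psi\le0$ of the enlarged system, form the affine function
$$\psi-\max(0,\max_W\psi)\operatorname{dist}(\rho,\rho_0).$$
Let $\theta_1,\dots,\theta_q$ be these functions, taken over all rules. The definitions give two properties.

**(W1)** The values $\lambda_i(w),\bar\lambda_i(w)$ lie in $[T,2T]$ for the two indices $i=\alpha,\beta$. They are at most $0$ for all other indices.

**(W2)** A tuple $t$ is rejected by some rule if and only if some $w\in W$ satisfies $\lambda_i(w)\le T+t_i$ and $\bar\lambda_i(w)\le2T-t_i$ for all $i$, and $\theta_j(w)\le0$ for all $j$.

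### 5.2 The blocks

We now use multiplicative notation. A *configuration* is a finite family of *letters* with values in a free abelian group, such that some homomorphism to $\mathbb Z$ is positive on all the values. A *word* is a monomial in the letters, and a *subword* is a monomial factor of it. The relations among the letters form a lattice with no non-zero non-negative vector, and its ideal is toric. Its fibers are the sets of words with a given value.

Let $M$ be the monoid of values of words. For group elements $a,b$, we write $a\mid b$ if $b/a\in M$.

**Lemma 13.** For each set $E=E_i$ there is a configuration whose lattice has rank at most $2$, together with a term order, two letters $x,\bar x$, and elements $u,v,p\in M$, such that the following hold.

**(B1)** There are at most three leading words, and none contains $x$ or $\bar x$.

**(B2)** If $u\mid b$ and $v\mid b$, then $p\mid b$ or $x^{T+t}\bar x^{2T-t}\mid b$ for some $t\in E$.

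**(B3)** For each $t\in E$, some $b_t$ is divisible by $u$ and $v$ but not by $p$, and its standard word has exponents $T+t$ and $2T-t$ in $x$ and $\bar x$.

**(B4)** The elements $u,v,p$ are values of words with exponents at most $3T$. If $\kappa$ is a quotient of two values of such words, then the set of words with value divisible by $\kappa$ has at most $(10T)^6$ minimal elements.

The configuration has $|E|+2$ letters if $E$ is listed, and six letters otherwise. Divisibility can be tested in polynomial time.

**Proof.** *Listed sets.* Take letters $x,\bar x$ and $a_t$ for $t\in E$, with the single relation $\prod_t a_t=x\bar x$. Let $\prod_t a_t$ be the leading word. This gives (B1). A group element $b=x^e\bar x^{\bar e}\prod a_t^{c_t}$ lies in $M$ exactly when $e+c_t\ge0$ and $\bar e+c_t\ge0$ for all $t$. Put
$$u=x^T\prod_t a_t^{\,t},\qquad v=\bar x^T\prod_t a_t^{\,T-t},\qquad p=x^{2T+1}.$$
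Then $u$ and $v$ both divide $b$ exactly when
$$e+c_t\ge T+t\quad\text{and}\quad\bar e+c_t\ge2T-t\qquad\text{for all }t\in E.$$
A standard word has $c_t=0$ for some $t$, which gives (B2). For (B3), take
$$b_t=x^{T+t}\bar x^{2T-t}\prod_{t'\in E}a_{t'}^{|t-t'|}.$$

For (B4), let $g$ be the relation vector, whose entries are $\pm1$. Let $\tilde\kappa$ be an exponent vector for $\kappa$ with entries in $[-3T,3T]$. Every minimal word has the form $(\tilde\kappa+jg)^+$ with $j\in\mathbb Z$. Once $|j|\ge3T$, this vector only grows as $j$ moves away from $0$. So there are at most $6T+1$ minimal words.

*The full interval.* Take one letter $a_{ij}$ for each cell of a $3\times2$ table. The value of a word is its vector of row and column sums, and divisibility is componentwise comparison of these sums. The three $2\times2$ minors form a Gröbner basis for every term order. We choose the order whose leading words are $a_{12}a_{21}$, $a_{12}a_{31}$ and $a_{22}a_{31}$, for example by giving $a_{ij}$ the weight $-ij$. Put
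$$x=a_{11},\quad\bar x=a_{32},\quad u=(x\bar xa_{21})^T,\quad v=(x\bar xa_{22})^T,\quad p=ua_{22}.$$
Then (B1) holds. The elements $u$ and $v$ both divide $b$ exactly when its row sums $r_1,r_2,r_3$ are at least $T$ and its column sums are at least $2T$. If $r_2>T$, then $p\mid b$. Otherwise $r_1+r_3\ge3T$, and (B2) holds with $t=\min(r_1-T,T)$.

For (B3), take $b_t=x^{T+t}\bar x^{2T-t}a_{21}^{T-t}a_{22}^{t}$. In (B4), all row and column sums of $\kappa$ are at most $9T$, so a minimal word has all six exponents at most $9T$. ∎

By (B1), multiplying a standard word by $x$ or $\bar x$ keeps it standard. Suppose that the standard word of $b\in M$ has exponents $e,\bar e$ in $x,\bar x$. Then, for all integers $j,j'$,
$$x^j\bar x^{j'}\mid b\iff j\le e\ \text{ and }\ j'\le\bar e. \tag{2}$$
The implication from right to left is clear. For the converse, write $b=x^j\bar x^{j'}b'$ using standard words for $b$ and $b'$, and clear negative exponents. The two sides are then standard words with the same value, so they are equal.

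### 5.3 The lattice

The *base* is the disjoint union of the $2k$ blocks and $q$ free letters $f_1,\dots,f_q$. Its group and its monoid $M$ are direct products, and divisibility now refers to this $M$. We order base words block by block, so a base word is standard exactly when its part in each block is standard. Put
$$u=\prod_i u_i,\qquad v=\prod_i v_i,\qquad d(w)=\prod_i x_i^{\lambda_i(w)}\bar x_i^{\bar\lambda_i(w)}\prod_j f_j^{\theta_j(w)}.$$
Call $b\in M$ *exposed* if it is divisible by $u$ and $v$, but by no $p_i$ and by no $d(w)$ with $w\in W$.

**Lemma 14.** An exposed element exists if and only if the instance has a solution.

**Proof.** Let $b$ be exposed. By (B2), the product $\prod x_i^{T+t_i}\bar x_i^{2T-t_i}$ divides $b$ for some $t\in\prod E_i$. If $t$ were rejected, then some $d(w)$ would divide this product, by (W2). So $t$ is a solution.

Conversely, if $t$ is a solution, then $\prod_i b_{t_i}$ is exposed, by (B3), (2) and (W2). ∎

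We next add letters whose relations record common multiples of $u$, $v$, the $p_i$ and the $d(w)$. The idea comes from the Rees-like algebra $S[It,t^2]$ of McCullough and Peeva [15], and our letters $z_l$ play the role of $t^2$. One letter for each $d(w)$ would make the rank too large, so we build the $d(w)$ as products.

Since the exponents of $d(w)$ are affine in $w$, we have $d(w)=d_0\prod_l d_l^{w_l}$. Here $d_0,\dots,d_s$ are Laurent monomials in the $x_i,\bar x_i,f_j$. Let $\Omega$ be the smallest monomial in these letters that clears the denominators of $d_0^{-2}$, of every $d_l/d_0$, and of every $d_l^{N_l+1}$. Adjoin free generators $\tau_1,\dots,\tau_s$ to the group, and put $\tau=\prod\tau_l^{N_l}$. The new letters and their values are
$$y_l=d_l\tau_l,\qquad\bar y_l=\tau_l,\qquad z_l=\Omega^{-1}\tau_l^{N_l+1}\qquad(1\le l\le s),$$
$$[h]=h\,d_0^{-1}\tau\qquad(h=u,v,p_1,\dots,p_{2k}).$$
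Giving the $\tau_l$ large weights shows that this is a configuration. Let $L$ be its lattice.

A basis of $L$ consists of bases for the blocks, together with one relation for each $y_l$, $z_l$ and $[h]$ that expresses it in the base letters and the $\bar y_l$. This basis can be written down in polynomial time, and
$$r\le6k+2s+2. \tag{3}$$

We compare words by the following criteria, in turn.

1. The word with more letters $z_l$ in total is smaller.
2. The exponents of $[u],[v],[p_1],\dots,[p_{2k}]$ are compared lexicographically, the lower exponent giving the smaller word.
3. The exponents of the other new letters are compared lexicographically.
4. The base words are compared.

**Lemma 15.** If the instance has no solution, then $\gamma=O(|W|^4T^{12})$.

**Proof.** Call a word in the new letters a *head* if its degree in $\tau_l$ is at most $N_l$ for every $l$. A head is either a single letter $[h]$ or a word in the $y_l,\bar y_l$. There are at most $|W|^2+2k+2=O(|W|^2)$ heads. The heads of the same degrees as $\tau$ are the letters $[h]$ and the words
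$$y^w:=\prod_l y_l^{w_l}\bar y_l^{N_l-w_l},\qquad w\in W.$$
The value of $y^w$ is $d(w)d_0^{-1}\tau$.

*Step 1: overflows.* Consider the words in the new letters that contain no $z_l$ and are not heads. We call the minimal ones *overflows*. They are
$$y_l^j\bar y_l^{N_l+1-j},\qquad[h]y_l,\qquad[h]\bar y_l,\qquad[h][h'],$$
and there are $O(|W|^2)$ of them. By the choice of $\Omega$, each has the same value as a product of one $z_l$, some letters $\bar y_{l'}$, and a base word. So every overflow is non-standard, and a leading word that contains an overflow equals it.

*Step 2: reduction to pairs of heads.* Any other leading word has the form $z^aHm$, with $H$ a head and $m$ a base word. The degree in $\tau_l$ shows that $a_l$ is the largest exponent of $z_l$ in the fiber. By criterion 1, the normal form is therefore $z^aH'm'$, where $H'$ is a head of the same degrees as $H$. A leading word and its normal form have disjoint supports, so $a=0$.

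If $H=H'$, then $H=1$ for the same reason, and $m$ is one of the at most $6k$ leading words of the base.

Suppose that $H\ne H'$. Then $H\ne1$, so the proper subword $m$ is standard. Let $\kappa$ be the value of $H'$ divided by the value of $H$. It divides the value of $m$. If it divided the value of a proper subword $m_1$ of $m$, then $Hm_1$ would have the same value as a word $H'm_2$. That word is smaller, because heads are compared before base words. This contradicts the minimality of $Hm$.

Thus $m$ is standard and is a minimal word with value divisible by $\kappa$. The same holds for its part in each block and in each free letter. We use two consequences.

- If a component of $\kappa$ is a Laurent monomial in $x_i,\bar x_i$, or a power of $f_j$, then the corresponding part of $m$ is uniquely determined. For a block, this follows from (2).
- If the inverse of a component of $\kappa$ lies in the monoid, then the corresponding part of $m$ is empty.

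*Step 3: counting the words $m$ for a pair $H\ne H'$.* By criterion 2, there are three cases.

If $H$ is a word in the $y_l,\bar y_l$, then so is $H'$. Then $\kappa$ is a Laurent monomial in the $x_i,\bar x_i,f_j$, and $m$ is unique.

If $H=[h]$ and $H'$ is $y^w$ or $[p_i]$, then $\kappa$ is $d(w)/h$ or $p_i/h$. Since $h\in M$, property (W1) shows that $m$ is empty in all but at most two blocks. By (B4), there are at most $(10T)^{12}$ choices for $m$.

The remaining case is $H=[u]$ and $H'=[v]$. Let $b\in M$ be the common value of $um$ and $vm'$. Since $[v]m'$ is least in its fiber, that fiber has no word with head $y^w$ or $[p_i]$. So $b$ is exposed, which Lemma 14 excludes.

Summing over the $O(|W|^4)$ pairs of heads proves the lemma. ∎

**Lemma 16.** From any generating set $S$ of $L$, one can decide whether the instance has a solution in time polynomial in $|W|$ and the lengths of $S$ and of the instance.

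**Proof.** Suppose that $b$ is exposed. Every word with value $b\,d_0^{-1}\tau$ has the form $[u]m$ or $[v]m'$, and both forms occur. Some vector of $\pm S$ joins a word of the first form to a word of the second. Its positive and negative parts are words $[u]m_0$ and $[v]m_0'$. The element $b_0=um_0=vm_0'$ divides $b$, so it is also exposed.

By Lemma 14, a solution therefore exists exactly when $\pm S$ contains a vector of this form with $b_0$ exposed. This takes $|W|+2k$ divisibility tests for each vector. ∎

### 5.4 Proof of Theorem 2

Under ETH, there is an $\varepsilon>0$ such that 3-colorability of graphs with $\nu$ vertices and maximum degree four cannot be decided in time $O(2^{\varepsilon\nu})$. This follows from [10] and the linear-size reductions in [6].

Given such a graph, we build an instance that has a solution exactly when the graph is 3-colorable. We run the supposed algorithm on the lattice $L$ for the time it would need if $\gamma$ obeyed the bound of Lemma 15. If it does not stop, the graph is colorable. If it stops, we apply Lemma 16.

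In both parts, we split the vertices into groups $V_1,\dots,V_k$ of size at most $\lceil\nu/k\rceil$. Grouping and routing arguments of this kind are standard in parameterized complexity [7, 14].

**Part (a).** Given $r\ge20$, choose a power of two $k$ with $r/40<k\le r/20$. Each group meets at most $D=4\lceil\nu/k\rceil$ edges. Put $h=\lfloor2D/k\rfloor+1$.

Distribute the edges among $k$ classes, indexed by the right indices, so that each class has at most $h$ edges meeting any one group. This can be done greedily. Fewer than $k/2$ classes are full for any one group, and an edge meets at most two groups.

Let $V_{ij}$ be the set of vertices of $V_i$ that lie on an edge of class $j$. Then $|V_{ij}|\le2h$. Encode the colorings of $V_{ij}$ as digits in base $Q=3^{2h}$, and put $T=Q^k-1$. We list the following sets.

- For a left index $i$, the set $E_i$ consists of the numbers whose digits, indexed by $j$, encode the restrictions to the sets $V_{ij}$ of one coloring of $V_i$.
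- For a right index $j$, the set $E_j$ consists of the numbers whose digits, indexed by $i$, encode colorings of the sets $V_{ij}$ that together color all edges of class $j$ properly.

If some $E_j$ is empty, the graph is not colorable and we stop. Otherwise, let $Y=[0,Q-1]^{2k}$, and let $\xi$ and $\zeta$ be the numbers formed by the first and the last $k$ coordinates. For each pair $i,j$, take two rules. One says that digit $j$ of $\xi$ is larger than digit $i$ of $\zeta$, and the other says that it is smaller. A solution is then a coloring of each group that agrees with a proper coloring of each class. It exists exactly when the graph is 3-colorable.

Here $J=2k^2$ and $s=2k+4\log k+1$, so (3) bounds the rank by $20k\le r$. Also $|W|=2k^4(T+1)^2$ and $T=2^{O(\nu/k+k)}$. All numbers in the basis and in the order matrix are bounded by a fixed polynomial in $T$ and $k$.

There is therefore an absolute constant $C$ such that, for fixed $k$, the construction time, the unary input length, $|W|$ and the bound of Lemma 15 are all $O(2^{C\nu/k})$. An algorithm as in (a) is run for $O(2^{40C\delta\nu})$ steps. Including the test of Lemma 16, we decide colorability in time $O(2^{C'(\delta+1/k)\nu})$, with $C'$ absolute. For small $\delta$ and large $r$, this contradicts ETH.

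**Part (b).** Choose a power of two $k$ with $\log\nu\le k<2\log\nu$. Put $T=3^{\lceil\nu/k\rceil}-1$, and declare every $E_i$ to be $[0,T]$. The ternary digits of the left numbers describe a coloring $\chi$ of the vertices. Those of the right numbers describe a second coloring $\chi'$.

Let $Y=[0,T]^4$, with coordinates $\xi,\zeta,\sigma,\sigma'$. The digit of $\xi$ in position $e$ equals $a$ exactly when
$$a3^e\le\xi-3^{e+1}\sigma\le(a+1)3^e-1$$
for some $\sigma\in[0,T]$. The same holds for $\zeta$ and $\sigma'$. So a single rule can forbid one prescribed value of $\chi$ together with one prescribed value of $\chi'$. With $O(\nu)$ rules, we force $\chi=\chi'$ and forbid monochromatic edges.

Now $r=O(\log\nu)$ by (3), and $\phi=\nu^{O(1)}$ because each block has six letters. Both $|W|$ and the bound of Lemma 15 are $2^{O(\nu/\log\nu)}$. For small $\delta$, we have $2^{\delta r}\le\sqrt\nu$. An algorithm as in (b) would then decide colorability in time $2^{o(\nu)}$, which contradicts ETH. ∎

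## References

1. A. Barvinok, K. Woods. Short rational generating functions for lattice point problems. *J. Amer. Math. Soc.* 16 (2003).
2. H. Charalambous, A. Katsabekis, A. Thoma. Minimal systems of binomial generators and the indispensable complex of a toric ideal. *Proc. Amer. Math. Soc.* 135 (2007).
3. D. Cifuentes, S. Onn. On the complexity of toric ideals. arXiv:1902.01484.
4. J. A. De Loera, D. Haws, R. Hemmecke, P. Huggins, B. Sturmfels, R. Yoshida. Short rational functions for toric algebra and applications. *J. Symbolic Comput.* 38 (2004).
5. F. Eisenbrand, G. Shmonin. Parametric integer programming in fixed dimension. *Math. Oper. Res.* 33 (2008). arXiv:0801.4336.
6. M. R. Garey, D. S. Johnson, L. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* 1 (1976).
7. J. Chen, X. Huang, I. A. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. System Sci.* 72 (2006).
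8. A. C. Hayes, D. G. Larman. The vertices of the knapsack polytope. *Discrete Appl. Math.* 6 (1983).
9. R. Hemmecke, P. N. Malkin. Computing generating sets of lattice ideals. arXiv:math/0508359.
10. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.* 63 (2001).
11. R. Kannan. Minkowski's convex body theorem and integer programming. *Math. Oper. Res.* 12 (1987).
12. R. Kannan. Lattice translates of a polytope and the Frobenius problem. *Combinatorica* 12 (1992).
13. J. Luo. Integer programming in deterministic singly exponential time. arXiv:2612.22721.
14. D. Marx. Can you beat treewidth? *Theory Comput.* 6 (2010).
15. J. McCullough, I. Peeva. Counterexamples to the Eisenbud–Goto regularity conjecture. *J. Amer. Math. Soc.* 31 (2018).
16. D. Nguyen, I. Pak. The computational complexity of integer programming with alternations. *Math. Oper. Res.* 45 (2020).
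17. A. Takemura, S. Aoki. Some characterizations of minimal Markov basis for sampling from discrete conditional distributions. *Ann. Inst. Statist. Math.* 56 (2004).
18. C. Tatakis, A. Thoma. On the relative size of toric bases. arXiv:1909.05144.
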